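# An elementary proof of the disc formula for extremal ω-plurisubharmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short direct proof of Magnússon's disc formula on an arbitrary complex manifold, with singular current and singular obstacle. The only construction is a contraction argument for the Cauchy transform in one variable. We use no Stein neighbourhoods and no reduction theorem, and we do not assume the theorems of Poletsky and Rosay.

## 1. Introduction

### The theorem

Let $X$ be a connected complex manifold of dimension $n$. (A disconnected manifold is treated componentwise.) Write $D_r\subset\mathbb C$ and $B_r\subset\mathbb C^n$ for the open disc and ball of radius $r$ about $0$. Put $\mathbb D=D_1$ and $\mathbb T=\partial\mathbb D$. Let $\sigma$ and $\mu_r$ be normalized Lebesgue measure on $\mathbb T$ and $B_r$, and let $dd^c=2i\partial\bar\partial$. A *disc* is a holomorphic map from a neighbourhood of $\overline{\mathbb D}$ to $X$. Plurisubharmonic (psh) functions are not identically $-\infty$ on any component.

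We recall the setting of [M2]. Let $\omega=\omega_1-\omega_2$, where $\omega_1,\omega_2$ are closed positive $(1,1)$-currents with local psh potentials $\psi_1,\psi_2$. Let $S=\operatorname{sing}(\omega)$ be the null set where $\psi_1$ or $\psi_2$ equals $-\infty$. A function $v:X\to[-\infty,\infty]$ is *$\omega$-upper semicontinuous*, respectively *$\omega$-psh*, if:

- locally, $v+\psi_1-\psi_2$ extends across $S$ by upper limits to an upper semicontinuous function with values in $[-\infty,\infty)$, respectively to a psh function;
- $v(a)=\limsup_{S\not\ni y\to a}v(y)$ for every $a\in S$.

Let $\varphi_1\in L^1_{\rm loc}(X)$ be $\omega_1$-upper semicontinuous and let $\varphi_2$ be psh. The difference $\varphi=\varphi_1-\varphi_2$ is defined off $S\cup\{\varphi_2=-\infty\}$ and is extended across this set by upper limits. An $\omega$-psh function is therefore $\le\varphi$ on $X$ as soon as it is $\le\varphi$ on $X\setminus S$. Section 5 comments on this convention.

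For a disc $f$ with $f(0)\notin S$, put
$$R_{f^*\omega}(0)=\frac1{2\pi}\int_{\mathbb D}\log|\zeta|\;f^*\omega .$$
For $x\notin S$, put
$$E(x)=\inf\Big\{-R_{f^*\omega}(0)+\int_{\mathbb T}\varphi\circ f\,d\sigma:\ f(0)=x\Big\},$$
where $f$ runs over the discs for which the integral exists in $[-\infty,\infty]$. Extend $E$ across $S$ by upper limits.

**Theorem 1** (Magnússon [M2, Theorem 1.1]). *Let $\mathcal F=\{v\in\mathrm{PSH}(X,\omega):v\le\varphi\}$. If $\mathcal F\neq\emptyset$, then $\sup\mathcal F$ is $\omega$-psh and equals $E$. If $\mathcal F=\emptyset$, then $E\equiv-\infty$.*

### Earlier proofs

For $\omega=0$ and upper semicontinuous $\varphi$, the formula is due to Poletsky [P] and Bu–Schachermayer [BS] on domains in $\mathbb C^n$. It was extended to manifolds by Lárusson–Sigurdsson [LS1, LS2] and Rosay [R1], using Stein neighbourhoods. Rosay [R2] gave another proof, using almost holomorphic discs and a nonlinear Cousin problem. Drinovec Drnovšek and Forstnerič [DF] gave a proof by gluing sprays, and Bertrand–Kuzman [BK] treat almost complex manifolds.

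The case $\omega=0$, $\varphi_1=0$ is due to Edigarian [E]. The case $\omega_2=0$, $\varphi_2=0$ is in [M1].

The only proof of the full statement that I know is that of [M2]. It starts from Poletsky's theorem and passes to manifolds by the reduction theorem of [LS2]. It then proves a second reduction theorem, which requires Siu's Stein neighbourhood theorem and the construction of a potential near a union of graphs. Recently Li, Sun, Wang and Zhou [LSWZ, §7] gave a proof for smooth $\omega$ and $\varphi=0$. It uses the Poletsky–Rosay theorem and graph theorems of Poletsky and Forstnerič.

### What is new

We prove the following statement directly and deduce Theorem 1 from it in Section 4.

Let $\theta$ be a smooth closed real $(1,1)$-form on $X$, and let $g:X\to[-\infty,\infty]$ be a locally integrable Borel function. For a disc $f$, put
$$N(f)=-R_{f^*\theta}(0),\qquad H(f)=N(f)+\int_{\mathbb T}g\circ f\,d\sigma .$$

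**Theorem 2.** *There is a function $u$, either $\theta$-psh or identically $-\infty$, such that $u\le g$ almost everywhere and*
$$\inf\{H(f):f(0)=x,\ g\circ f\in L^1(\mathbb T)\}\le u(x)\qquad\text{for every }x\in X.\tag{1}$$

No semicontinuity is assumed of $g$. As a result we get Theorem 1 for every locally integrable Borel function $\varphi$ such that, in some chart at each $x\notin S$,
$$\liminf_{\varepsilon\to0}\int\varphi(x+t)\,d\mu_\varepsilon(t)\le\varphi(x).\tag{$*$}$$
In this generality, $v\le\varphi$ is imposed on $X\setminus S$.

The main idea is to define $u$ using only discs that already belong to a holomorphic family of local biholomorphisms, and to average $H$ over the family. This has three consequences.

- We never have to embed a given disc in a family, and $u$ is automatically upper semicontinuous.
- After averaging, an integrable obstacle is as easy to handle as a continuous one.
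- Gluing reduces to one $\mathbb C^n$-valued equation for the parameter of the family, and its solution is again such a family.

Several devices are borrowed. The substitution $\zeta=w^ks$ and the averaging over $s\in\mathbb T$ go back to Poletsky. Correcting almost holomorphic discs is Rosay's strategy in [R2]. Cutting off the radius of the attached discs appears in [DF]. Averaging over the perturbations $\zeta t$ appears in [M2, Lemma 3.1]. Lemma 5 is in the spirit of Chirka's treatment of holomorphic motions (see [GJW]).

### Standard facts used

Besides basic measure theory, calculus and the contraction principle, we use the following textbook facts.

**(A)** Psh functions are characterized by upper semicontinuity and the sub-mean inequality on affine discs. At each point, a psh function is the limit of its means over small balls. It is therefore recovered by upper limits from its values off any null set.

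**(B)** (Riesz formula.) If $q\not\equiv-\infty$ is the sum of a subharmonic and a smooth function near $\overline{\mathbb D}$, then $q\in L^1(\mathbb T)$ and $q(0)=R_{dd^cq}(0)+\int q\,d\sigma$.

**(C)** A smooth closed real $(1,1)$-form on a polydisc equals $dd^cp$ for a smooth real function $p$.

**(D)** [V, Chapter I] Let $r\le2$ and let $q$ be bounded and measurable on $D_r$. The Cauchy transform
$$Tq(w)=\frac1\pi\int_{D_r}\frac{q(z)}{w-z}\,d\mathrm{Area}(z)$$
is Hölder continuous, and $\|Tq\|_\infty\le8\|q\|_\infty$. If $q$ is locally Hölder continuous, then $Tq$ is $C^1$ on $D_r$ and $\partial_{\bar w}Tq=q$.

## 2. Three lemmas

**Lemma 3.** *Let $\Lambda$ be a holomorphic map from a neighbourhood of $\overline{\mathbb D}^2$ to $X$, with $g\circ\Lambda\in L^1(\mathbb T^2)$. Then*
$$\int H\big(w\mapsto\Lambda(w,sw)\big)\,d\sigma(s)=N(\Lambda(\cdot,0))+\int H(\Lambda(w,\cdot))\,d\sigma(w).$$

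*Proof.* By (C), $\Lambda^*\theta=dd^cp$ near $\overline{\mathbb D}^2$. By (B), both sides equal $\iint_{\mathbb T^2}(g\circ\Lambda+p)\,d\sigma\,d\sigma-p(0,0)$. ∎

An *embedding* will mean an injective holomorphic map with invertible differential. A *$\delta$-family* is a holomorphic map $G$ from a neighbourhood of $\overline{\mathbb D}\times\overline B_\delta$ to $X$ such that $G(\zeta,\cdot)$ is an embedding on $\overline B_\delta$ for each $\zeta\in\mathbb T$. Put
$$M(G)=\int H(G(\cdot,t))\,d\mu_\delta(t).$$
This number is unchanged by rotating the variable $\zeta$.

**Lemma 4.** *For a $\delta$-family $G$, the function $g\circ G$ is integrable on $\mathbb T\times B_\delta$, so $M(G)$ is finite. If $\delta$-families $G_k$ converge to $G$ uniformly on a neighbourhood of $\overline{\mathbb D}\times\overline B_\delta$, then $M(G_k)\to M(G)$.*

*Proof.* The derivatives converge uniformly on $\overline{\mathbb D}\times\overline B_\delta$, so the terms involving $N$ converge.

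Fix a smooth volume form on $X$. On $\mathbb T\times\overline B_\delta$, all the maps take values in one compact set $L$, and their Jacobians in $t$ have a common positive lower bound. Changing variables gives
$$\iint|q\circ G_k|\,d\mu_\delta\,d\sigma\le C\|q\|_{L^1(L)}$$
for every Borel function $q$, with $C$ independent of $k$. The same bound holds for $G$, which proves integrability.

The convergence $\iint g\circ G_k\to\iint g\circ G$ is clear when $g$ is continuous. It follows in general from the bound and the density of continuous functions in $L^1(L)$. ∎

The next lemma does all the gluing.

**Lemma 5.** *Let $R>1$ and let $\Phi:D_R\times D_R\times B_{6\delta}\to X$ be smooth. Suppose that $\Phi(w,\zeta,y)$ is holomorphic in $(\zeta,y)$, is an embedding in $y$, and satisfies*
$$\partial_{\bar w}\Phi=0\quad\text{whenever }|w|=1\text{ or }\zeta=0.$$
*Fix $r\in(1,2)$ with $r^2<R$, and put $r_k=r^{1/k}$. For large $k$ there are maps $\alpha_k:D_{r_k}\times D_r\times B_{3\delta}\to\mathbb C^n$, with $\alpha_k(w,0,y)=0$ and $\sup|\alpha_k|\to0$, such that*
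$$\Gamma_k(w,s,y)=\Phi\big(w,\;w^ks,\;y+\alpha_k(w,s,y)\big)$$
*is holomorphic in all variables and is an embedding in $y$.*

*Proof.* Put $A=-(\partial_y\Phi)^{-1}\partial_{\bar w}\Phi$. This expression does not depend on the coordinates used in the target. So $A$ is a smooth $\mathbb C^n$-valued map, holomorphic in $(\zeta,y)$. By the chain rule, $\Gamma_k$ is holomorphic in $w$ if $\alpha_k$ solves
$$\partial_{\bar w}\alpha=A(w,w^ks,y+\alpha).\tag{2}$$

Both $A$ and $\partial_yA$ vanish where $|w|=1$ or $\zeta=0$. If $k$ is large, $|w|\le r_k$ and $|s|\le r$, then either $|w|$ is close to $1$ or $w^ks$ is close to $0$. Also $|w^ks|\le r^2<R$. By uniform continuity,
$$\eta_k:=\sup\big\{(|A|+\|\partial_yA\|)(w,w^ks,z):\ |w|\le r_k,\ |s|\le r,\ |z|\le5\delta\big\}\longrightarrow0.$$

Consider the continuous maps $\alpha:D_{r_k}\times D_r\times B_{4\delta}\to\overline B_\delta$ that are holomorphic in $(s,y)$. They form a complete metric space in the supremum norm. Let $T$ be the Cauchy transform in the variable $w\in D_{r_k}$. Once $8\eta_k<\min(1,\delta)$, the operator
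$$\alpha\longmapsto T\big[A(w,w^ks,y+\alpha)\big]$$
is a contraction of this space. Its fixed point $\alpha_k$ satisfies $|\alpha_k|\le8\eta_k$ and vanishes for $s=0$.

By (D), $\alpha_k$ is Hölder continuous in $w$. By (D) again, it is $C^1$ in $w$ and solves (2). Thus $\Gamma_k$ is continuous and separately holomorphic, hence holomorphic.

Finally, Cauchy's estimates give $\|\partial_y\alpha_k\|\le\frac12$ on $B_{3\delta}$ for large $k$. So $y\mapsto y+\alpha_k(w,s,y)$ is an embedding of that ball, and so is $\Gamma_k(w,s,\cdot)$. ∎

## 3. Proof of Theorem 2

### Definition of $u$

A *motion* of an open set $V\subset X$ is a holomorphic map $F:D_r\times V\to X$, for some $r\in(1,2]$, such that $F(0,y)=y$ and every $F(\zeta,\cdot)$ is an embedding. The trivial motion $F(\zeta,y)=y$ is an example.

Suppose that $V$ lies in a chart, and let $V^\varepsilon=\{y:y+\overline B_{2\varepsilon}\subset V\}$. For $t\in B_\varepsilon$,
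$$F^t(\zeta,y)=F(\zeta,y+\zeta t)$$
is a motion of the open set $V^\varepsilon$. For fixed $y\in V^\varepsilon$, the same expression is an $\varepsilon$-family in $(\zeta,t)$. By Lemma 4, the function
$$m_{F,\varepsilon}(y)=\int H(F^t(\cdot,y))\,d\mu_\varepsilon(t)$$
is finite and continuous on $V^\varepsilon$. Define
$$u(x)=\inf m_{F,\varepsilon}(x),$$
where the infimum is over all charts, motions and $\varepsilon>0$ with $x\in V^\varepsilon$.

Then $u:X\to[-\infty,\infty)$ is upper semicontinuous. Each $m_{F,\varepsilon}(x)$ is an average of $H$ over discs centred at $x$, so (1) holds.

Let $p$ be a smooth local potential of $\theta$. For the trivial motion, (B) and the rotation invariance of $\mu_\varepsilon$ give
$$m_{F,\varepsilon}(x)=\int(g+p)(x+t)\,d\mu_\varepsilon(t)-p(x).$$
By Lebesgue's differentiation theorem, $u\le g$ almost everywhere.

It remains to prove that
$$u(h(0))\le N(h)+\int u\circ h\,d\sigma\tag{3}$$
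for every affine disc $h$ in a chart $\Omega$. Indeed, by (B) this is the sub-mean inequality for $u+p$. Since $X$ is connected, (A) then shows that $u$ is $\theta$-psh or identically $-\infty$.

Translate the coordinates so that $h(w)=w\xi$ with $\xi\in\mathbb C^n$. Fix a continuous function $\beta:\mathbb T\to\mathbb R$ with $\beta>u\circ h$.

### Step 1: choose motions along the boundary

For each $w_0\in\mathbb T$, one of the continuous functions $m=m_{F,\varepsilon}$ satisfies $m(h(w)+y)<\beta(w)$ for $(w,y)$ near $(w_0,0)$. By compactness, we can divide $\mathbb T$ into finitely many closed arcs $I_j$ with disjoint interiors, and choose such functions $m_j$ with domains $V_j$, so that for all sufficiently small $\delta>0$,
$$h(I_j)+\overline B_{6\delta}\subset V_j,\qquad m_j(h(w)+y)<\beta(w)\quad(w\in I_j,\ y\in B_\delta).$$
Fix such a $\delta$, so small that also $h(\overline{\mathbb D})+\overline B_{6\delta}\subset\Omega$.

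Integrate the last inequality over $I_j\times B_\delta$, and recall that $m_j$ is an average over motions $F^t$ of $V_j$. By Fubini's theorem, one of these motions, which we call $F_j$, satisfies
$$\int_{I_j}\int H\big(F_j(\cdot,h(w)+y)\big)\,d\mu_\delta(y)\,d\sigma(w)<\int_{I_j}\beta\,d\sigma.\tag{4}$$
The required absolute integrability follows from Lemma 4 applied to $|g|$.

### Step 2: join them smoothly

For $(w,\lambda)\in I_j\times[0,1]$, let $M_j(w,\lambda)$ be the value of $M$ on the $\delta$-family $(\zeta,y)\mapsto F_j(\lambda\zeta,h(w)+y)$. By Lemma 4, $M_j$ is continuous, hence bounded. The left side of (4) is $\int_{I_j}M_j(w,1)\,d\sigma(w)$.

Choose a smooth function $\chi_j:\mathbb T\to[0,1]$, supported in the interior of $I_j$ and equal to $1$ on so much of $I_j$ that
$$\int_{I_j}M_j(w,\chi_j(w))\,d\sigma(w)<\int_{I_j}\beta\,d\sigma.\tag{5}$$
Extend $\chi_j$ to a smooth function on $\mathbb C$, vanishing near $0$, by
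$$\chi_j(e^{a+ib})=\kappa(a)\Big(\chi_j(e^{ib})-ia\,\frac{d}{db}\chi_j(e^{ib})\Big).$$
Here $\kappa:\mathbb R\to[0,1]$ is a smooth cutoff equal to $1$ near $0$. Applying $\partial_a+i\partial_b$ at $a=0$ shows that $\partial_{\bar w}\chi_j=0$ on $\mathbb T$. The supports of the $\chi_j$ remain pairwise disjoint.

Take the support of $\kappa$ so small that $h(\operatorname{supp}\chi_j)+\overline B_{6\delta}\subset V_j$, and that $\sup|\chi_j|$ is less than the radius of the disc on which $F_j$ is defined. Set
$$\Phi(w,\zeta,y)=\begin{cases}F_j\big(\chi_j(w)\zeta,\;h(w)+y\big)&\text{for $w$ near }\operatorname{supp}\chi_j,\\ h(w)+y&\text{for }w\notin\bigcup_j\operatorname{supp}\chi_j.\end{cases}$$
The formulas agree on overlaps because $F_j(0,\cdot)$ is the identity. In the first case $\partial_{\bar w}\Phi$ contains the factor $\zeta\,\partial_{\bar w}\chi_j$, and in the second it is zero. So $\Phi$ satisfies the hypotheses of Lemma 5 for some $R>1$.

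Moreover $\Phi(w,0,y)=h(w)+y$, and summing (5) over $j$ gives
$$\int M(\Phi(w,\cdot,\cdot))\,d\sigma(w)<\int\beta\,d\sigma.\tag{6}$$

### Step 3: make the family holomorphic and average

Let $\Gamma_k$ be given by Lemma 5. For $w\in\mathbb T$, the rotation $s=w^{-k}\zeta$ turns $\Gamma_k(w,\cdot,\cdot)$ into the $\delta$-family
$$(\zeta,y)\longmapsto\Phi\big(w,\zeta,y+\alpha_k(w,w^{-k}\zeta,y)\big).$$
Since $\sup|\alpha_k|\to0$, Lemma 4 and the compactness of $\mathbb T$ show that $M(\Gamma_k(w,\cdot,\cdot))\to M(\Phi(w,\cdot,\cdot))$ uniformly in $w\in\mathbb T$. Fix $k$ so large that (6) holds with $\Gamma=\Gamma_k$ in place of $\Phi$.

We have $\Gamma(w,0,y)=w\xi+y$. Hence, for each $s\in\mathbb T$, the map $(w,y)\mapsto\Gamma(w,sw,y)$ is a motion of $B_{3\delta}$. By the definition of $u$,
$$u(0)\le\int H\big(w\mapsto\Gamma(w,sw,wt)\big)\,d\mu_\delta(t).$$

The function $g(\Gamma(w,s,wt))$ is integrable on $\mathbb T^2\times B_\delta$, by the change of variables in Lemma 4. So we may integrate over $s$ and apply Lemma 3 to $\Lambda(w,s)=\Gamma(w,s,wt)$ for almost every $t$. Since $\mu_\delta$ is invariant under $t\mapsto wt$ for $w\in\mathbb T$, we obtain
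$$\begin{aligned}u(0)&\le\int N\big(w\mapsto w(\xi+t)\big)\,d\mu_\delta(t)+\int M(\Gamma(w,\cdot,\cdot))\,d\sigma(w)\\&<\int N\big(w\mapsto w(\xi+t)\big)\,d\mu_\delta(t)+\int\beta\,d\sigma.\end{aligned}$$
Letting $\delta\to0$ gives $u(0)\le N(h)+\int\beta\,d\sigma$. Letting $\beta$ decrease to the upper semicontinuous function $u\circ h$ gives (3). ∎

## 4. Proof of Theorem 1

**The obstacle satisfies $(*)$.** Let $x\notin S$. If $\varphi_2(x)=-\infty$, then $(*)$ holds because $\varphi(x)$ is defined as an upper limit. Otherwise
$$\varphi=(\varphi_1+\psi_1)-(\varphi_2+\psi_1)$$
at $x$ and almost everywhere near $x$. The first bracket is upper semicontinuous. The second is psh and finite at $x$, so its means converge to its value at $x$. This proves $(*)$.

From now on we use only that $\varphi$ is Borel, is locally integrable and satisfies $(*)$.

**Passing to a smooth form.** Take a smooth locally finite partition of unity $(\tau_i)$, subordinate to open sets on which $\omega_\nu$ has psh potentials $\psi_{\nu,i}$. Put $\rho_\nu=\sum_i\tau_i\psi_{\nu,i}$ for $\nu=1,2$. Two potentials of the same current differ by a pluriharmonic function, so locally $\rho_\nu$ is $\psi_\nu$ plus a smooth function.

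Thus $\rho=\rho_1-\rho_2$ is finite off $S$, and $\theta=\omega-dd^c\rho$ is a smooth closed real $(1,1)$-form. By (A), adding $\rho$ off $S$ and extending by upper limits is a bijection from $\mathrm{PSH}(X,\omega)$ to $\mathrm{PSH}(X,\theta)$.

Put $g=\varphi+\rho$ off $S$ and $g=0$ on $S$. Let $f$ be a disc with $f(0)=x\notin S$. By (B), the functions $\rho_\nu\circ f$ are integrable on $\mathbb T$. In particular, $f(\zeta)\notin S$ for almost every $\zeta\in\mathbb T$. Also by (B),
$$-R_{f^*\omega}(0)+\int\varphi\circ f\,d\sigma=H(f)-\rho(x),\tag{7}$$
and each side is defined whenever the other is.

Let $u$ be given by Theorem 2. Put $U=u-\rho$ off $S$, and extend $U$ across $S$ by upper limits.

**Comparison with discs.** We claim that
$$E\le U,\qquad\text{and}\qquad v\le E\ \text{ for every }v\in\mathcal F.\tag{8}$$
All these functions are given on $S$ by upper limits, so it suffices to check (8) at points $x\notin S$. The first inequality follows from (1) and (7).

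For the second we may assume $v(x)>-\infty$. Let $q$ be the $\theta$-psh extension of $v+\rho$, and let $f$ be a disc centred at $x$. Then $dd^c(q\circ f)\ge-f^*\theta$, and $q\circ f\le g\circ f$ almost everywhere on $\mathbb T$. By (B),
$$v(x)+\rho(x)\le N(f)+\int q\circ f\,d\sigma\le H(f).$$
Together with (7), this gives $v(x)\le E(x)$.

**Conclusion.** If $u\equiv-\infty$, then (8) shows that $E\equiv-\infty$ and $\mathcal F=\emptyset$.

Otherwise $U$ is $\omega$-psh, and $U\le\varphi$ almost everywhere. Let $x\notin S$. Applying (A) to $u$, $\rho_1$ and $\rho_2$, and then using $(*)$, we get
$$U(x)=\lim_{\varepsilon\to0}\int U(x+t)\,d\mu_\varepsilon(t)\le\liminf_{\varepsilon\to0}\int\varphi(x+t)\,d\mu_\varepsilon(t)\le\varphi(x).$$
Hence $U\in\mathcal F$. By (8), $\sup\mathcal F=E=U$, and this function is $\omega$-psh. ∎

## 5. A remark on the values of $\varphi$ on $S$

The paper [M2] does not spell out how $v\le\varphi$ is to be read on $S$, and its proof checks this inequality for the envelope on $X\setminus S$. That is the reading used here.

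Nothing is lost by it. Suppose that other values are assigned to $\varphi$ on $S$, and that $v\le\varphi$ is imposed there too. If $U\le\varphi$ on $S$, then the family $\mathcal F$ is unchanged by (8), and our proof applies. If not, the conclusion of the theorem is false, since it would force $U=E=\sup\mathcal F\le\varphi$.

The second case can occur. On $\mathbb P^1$ let $\omega_\nu=\omega_{FS}+dd^c\rho_\nu\ge0$. Choose $\rho_2$ smooth except for one pole at a point $a$. Choose $\rho_1$ finite at $a$, with poles accumulating at $a$. Take $\varphi_1=-\rho_1$ and $\varphi_2=0$. Then $U=\rho_2-\rho_1-\max\rho_2$ off $S$, so $U(a)=+\infty$, while $\varphi_1(a)-\varphi_2(a)$ is finite.
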